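\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Db}[1]{\operatorname{D}^{\operatorname{b}}(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}

\title[Basic DG algebras and rational connectedness]{Basic finite-dimensional DG algebras and varieties that are not rationally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
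\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
We determine which smooth and proper DG categories become, after adjoining finitely many exceptional objects, the perfect derived category of a basic finite-dimensional DG algebra. They are exactly those whose diagonal decomposes in $K$-theory. As an application, every smooth complex projective variety with decomposable diagonal is stably birational to one whose derived category is described by such an algebra. A Barlow surface yields an example that is not rationally connected.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the derived category of a smooth complex projective variety $X$ is that of a finite-dimensional algebra. How close to rational must $X$ be? Orlov conjectured that a full exceptional collection forces rationality; see \cite{LZ} for results on surfaces. In higher dimension there are stably irrational counterexamples \cite{SI}. They are unirational, and the expectation that remains is that $X$ is rationally connected \cite[Conjecture 1.10]{SI}.

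This paper treats the question for DG algebras. Finite-dimensional DG algebras were studied by Orlov \cite{Orl20}, and Efimov showed that they are abundant: a smooth and proper category whose diagonal decomposes in $K$-theory embeds into one with a full exceptional collection, and so has a finite-dimensional model \cite{Efi}. This covers even the phantom categories of \cite{BGKS,GO}. However, the differential of such a model need not preserve the radical, and there may be no simple modules at all. Goodbody observed that this cannot in general be repaired by changing the model \cite[Remark 6.5]{Goo}.

We therefore call a finite-dimensional DG algebra \textbf{basic} if it has the form $k^n\oplus J$, where $k^n$ is spanned by closed orthogonal idempotents and $J$ is a nilpotent DG ideal. A basic algebra has projective modules, simple modules, composition series and a Cartan matrix, and it is never a phantom. Every variety with a full exceptional collection or a tilting object is described by one. Our main result shows that rational connectedness fails for this class.

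\begin{introtheorem}[Theorem~\ref{theorem: varieties} and Corollary~\ref{corollary: Barlow}] \label{theorem: intro 1}
Let $S$ be a smooth connected complex projective variety such that $[\mc O_\Delta]$ lies in the image of $K_0(S)\otimes K_0(S)\to K_0(S\times S)$. Then there are a smooth projective variety $X$, birational to $S\times\PP^N$ for some $N$, and a basic finite-dimensional DG algebra $B$ with
\begin{displaymath}
 \Db{X}\simeq\Perf B .
\end{displaymath}
In particular, there is such an $X$ that maps onto a surface of general type.
\end{introtheorem}

The source of Theorem~\ref{theorem: intro 1} is a classification that holds over any field.

\begin{introtheorem}[Theorem~\ref{theorem: categories}] \label{theorem: intro 2}
A smooth and proper DG category $\mc A$ has decomposable diagonal if and only if there are a smooth basic finite-dimensional DG algebra $B$ and a semi-orthogonal decomposition
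\begin{displaymath}
 \Perf B=\langle \mc A,E_1,\ldots,E_m\rangle
\end{displaymath}
in which the objects $E_i$ are exceptional.
\end{introtheorem}

We do not control the cohomological degrees of $B$. So we do not obtain a tilting object or a full exceptional collection on $X$, and the conjecture of \cite{SI} itself stays open; see Remark~\ref{remark: limits}.

The closest earlier result is the embedding theorem of \cite{Efi}. What is new in Theorem~\ref{theorem: intro 2} is that the complement of $\mc A$ is exceptional, and the geometric application depends on this. We obtain it by taking complements twice. The first complement has generators that admit dual objects, and in the second the dual objects generate as well. Both steps use finite cell models, following Efimov's version of Wall's finiteness obstruction. This occupies Section~\ref{section: categories}. Section~\ref{section: varieties} builds on Orlov's realization of exceptional collections on towers of projective bundles \cite{Orl16}. A projective bundle over $S$ contains many copies of $\Db{S}$, and the task there is to give each copy its own exceptional objects.

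\section{Adjoining exceptional objects} \label{section: categories}

In this section $k$ is any field. A category is a small, pretriangulated, idempotent-complete DG category over $k$, functors are quasi-functors, and $\Hom$ denotes the complex of morphisms. Objects \emph{generate} a category if no smaller thick subcategory contains them. Their \emph{triangulated hull} is formed without taking summands. In a decomposition $\langle\mc U,\mc W\rangle$ we have $\Hom(\mc W,\mc U)=0$.

We use the following standard facts \cite{BK,TV,KL,Orl16}. The semi-orthogonal components of a smooth and proper category are smooth, proper and admissible. Functors between smooth and proper categories have both adjoints, and modules over such categories with values in $\Perf k$ are representable. Two smooth and proper categories $\mc U$ and $\mc W$ can be glued along any bimodule $N$ with values in $\Perf k$. The result is a smooth and proper category $\langle\mc U,\mc W\rangle$ with $\Hom(u,w)=N(u,w)$. It is determined by this property, and is unchanged up to equivalence if $N$ is shifted.

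\subsection{Elementary categories}

\begin{definition}
A smooth and proper category $\mc C$ has \textbf{decomposable diagonal} if the class of the identity functor in $K_0(\mc C^{\op{op}}\otimes\mc C)$ is an integral combination of classes of functors $\Hom(b,-)\otimes a$ with $a,b\in\mc C$.
\end{definition}

For $\mc C=\Db{S}$ this is the hypothesis of Theorem~\ref{theorem: intro 1}, by \cite{Toe}.

\begin{lemma} \label{lemma: diagonal}
Let $\mc C$ be smooth and proper.
\begin{enumerate}
 \item If $\mc C$ has decomposable diagonal, then $K_0(\mc C)$ is free of finite rank, and a class $x$ with $\chi(-,x)=0$ is zero.
 \item If $\mc C=\langle\mc U,\mc W\rangle$, then $\mc C$ has decomposable diagonal if and only if $\mc U$ and $\mc W$ do.
\end{enumerate}
\end{lemma}

\begin{proof}
A decomposition of the diagonal gives an identity $x=\sum_i\chi(b_i,x)[a_i]$ on $K_0(\mc C)$. This proves a).

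Functors of the form $\Hom(b,-)\otimes a$ keep this form after composition on either side with functors between smooth and proper categories. The identities of $\mc U$ and $\mc W$ factor through that of $\mc C$. The identity of $\mc C$ is an extension of two functors that factor through those of $\mc U$ and $\mc W$. This proves b).
\end{proof}

\begin{definition}
Let $\mc C$ be smooth and proper with decomposable diagonal. A \textbf{basis} of $\mc C$ is a generating family $P_1,\ldots,P_n$ whose classes form a basis of $K_0(\mc C)$. A \textbf{dual family} consists of objects $T_1,\ldots,T_n$ with
\begin{displaymath}
 \Hom(P_i,T_j)\simeq\begin{cases} k & i=j,\\ 0 & i\neq j.\end{cases}
\end{displaymath}
We call $\mc C$ \textbf{elementary} if it has a basis with a dual family that generates $\mc C$.
\end{definition}

A generating dual family is again a basis, since $x=\sum_i\chi(P_i,x)[T_i]$ by Lemma~\ref{lemma: diagonal}.

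\begin{lemma} \label{lemma: closure}
Let $\mc C$ be smooth and proper.
\begin{enumerate}
 \item If $\mc C=\langle\mc U,\mc W\rangle$ with $\mc U$ and $\mc W$ elementary, then $\mc C$ is elementary. In particular, $\mc C$ is elementary if it has a full exceptional collection.
 \item If $\mc C=\langle\mc U,\mc V,\mc W\rangle$ and the subcategories $\mc V$ and $\langle\mc U,\mc W\rangle$ are elementary, then $\mc C$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), the union of the two bases is a basis of $\mc C$. Keep the dual family of $\mc U$, and replace each member $T$ of the dual family of $\mc W$ by its left mutation $\mathbb L_{\mc U}T$. Then $\Hom(\mc U,\mathbb L_{\mc U}T)=0$. The cone of $T\to\mathbb L_{\mc U}T$ lies in $\mc U$, so morphisms from $\mc W$ are unchanged and the new family generates. For b), write $\mc C=\langle\mathbb L_{\mc U}\mc V,\mc U,\mc W\rangle$, note that $\mathbb L_{\mc U}\mc V\simeq\mc V$, and apply a).
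\end{proof}

\subsection{Finite cell models}

Put $R=k^n$, with idempotents $e_1,\ldots,e_n$. An \textbf{$R$-ring} is a DG algebra under $R$, or equivalently a DG category with $n$ numbered objects. It is \textbf{cellular} if, as a graded algebra, it is the path algebra $T_R(V)$ of a quiver with well-ordered arrows, and the differential of each arrow involves only earlier arrows. It is \textbf{finite cell} if there are finitely many arrows. Every $R$-ring has a cellular resolution.

To \textbf{attach a cell} along a closed morphism $f$ is to adjoin a free arrow $z$ with $dz=f$. Over a field this is a homotopy pushout, so it respects quasi-isomorphisms.

The next proposition is a form of Efimov's theorem \cite{Efi} that keeps track of the generators. We include the proof, which rests on Mather's trick \cite{Mat}.

\begin{proposition} \label{proposition: Wall}
Let $\mc C$ be smooth and proper with decomposable diagonal, and let $P_1,\ldots,P_n$ be a basis. Then the $R$-ring $A=\op{End}(\bigoplus_i P_i)$ is quasi-isomorphic to a finite cell $R$-ring.
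\end{proposition}

\begin{proof}
We may assume that $A=T_R(V)$ is cellular. The algebras $A$ and $R$ are smooth and proper, hence homotopically finitely presented over $k$ \cite[Corollaries 2.12 and 2.13]{TV}. The space of maps out of $A$ under $R$ is a homotopy fiber of $\op{Map}(A,-)\to\op{Map}(R,-)$, so it commutes with filtered colimits. Now $A$ is the filtered union of its finite cell subalgebras. Thus there are a finite cell $R$-ring $C$ and morphisms $s\colon A\to C$ and $p\colon C\to A$ with $ps$ homotopic to the identity.

For an endomorphism $f$ of an $R$-ring, let $M(f)$ be the homotopy coequalizer of $f$ and the identity. Both $M(sp)$ and $M(ps)$ compute the homotopy colimit of the diagram $A\rightleftarrows C$. Hence
\begin{displaymath}
 M(sp)\simeq M(ps)\simeq M(\op{id}_A).
\end{displaymath}
For a cellular $R$-ring, the cylinder of \cite{BL} gives a model of $M(f)$. One adjoins an arrow $\sigma v$ of degree $|v|-1$ for every arrow $v$, and sets
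\begin{displaymath}
 d(\sigma v)=v-f(v)-\sigma(dv),
\end{displaymath}
where $\sigma$ is extended as an $(\op{id},f)$-derivation. This shows that $M(sp)$ is finite cell. It also identifies $M(\op{id}_A)$ with the tensor algebra $T_A(\Omega[1])$, where
\begin{displaymath}
 \Omega=\ker(A\otimes_RA\to A)=A\otimes_RV\otimes_RA .
\end{displaymath}

The bimodules $Ae_i\otimes e_jA$ generate all perfect bimodules. Their classes span a subgroup containing the class of the diagonal, because the diagonal is decomposable and the $[P_i]$ span $K_0(\mc C)$. By Thomason's theorem \cite[Theorem 2.1]{Tho}, membership in a dense triangulated subcategory is detected in $K_0$. So the diagonal, and with it $\Omega$, lies in the triangulated hull of the $Ae_i\otimes e_jA$.

We may therefore replace $\Omega[1]$ by a homotopy equivalent semi-free bimodule $N$ of finite rank, and $T_A(N)$ has a finite cell model. The $R$-ring $T_A(\Cone(\op{id}_N))$ is obtained from $T_A(N)$ by attaching finitely many cells, and it is quasi-isomorphic to $A$.
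\end{proof}

\begin{proposition} \label{proposition: basic}
A category is elementary if and only if it is equivalent to $\Perf B$ for a smooth basic finite-dimensional DG algebra $B$.
\end{proposition}

\begin{proof}
Let $B=R\oplus J$ be smooth and basic. The simple modules $T_j=e_jR$ are perfect and are dual to the modules $P_i=e_iB$. They generate, because each $J^a/J^{a+1}$ is a complex of $R$-modules. As a bimodule, $J^a/J^{a+1}$ is quasi-isomorphic to a sum of shifts of external products of simple modules. So the diagonal is decomposable, and the $[T_j]$ span $K_0(B)$. The equations $\chi(P_i,T_j)=\delta_{ij}$ then show that the $[T_j]$ and the $[P_i]$ are both bases of $K_0(B)$. Thus $\Perf B$ is elementary.

Conversely, let $(P_i)$ be a basis of $\mc C$ with a generating dual family $(T_j)$. Proposition~\ref{proposition: Wall}, applied to the basis $(T_j)$, gives a finite cell model $Q=T_R(V)$ of $\op{End}(\bigoplus_jT_j)$. The functors $\Hom(P_i,-)$ define a morphism of $R$-rings $\epsilon\colon Q\to R$, which we may take to be strict because $Q$ is cellular. Replacing each arrow $v$ by $v-\epsilon(v)$, we may assume that $\epsilon(V)=0$.

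The contravariant functor $\Hom(-,\bigoplus_jT_j)$ from $\mc C$ to $Q$-modules is fully faithful, and it sends $\bigoplus_iP_i$ to $R$. Up to taking the opposite algebra, $\op{End}(\bigoplus_iP_i)$ is therefore quasi-isomorphic to $\mathbf R\!\op{End}_Q(R)$. This is the linear dual of the bar coalgebra
\begin{displaymath}
 \op{Bar}Q=\bigoplus_{m\geq0}\bigl((\ker\epsilon)[1]\bigr)^{\otimes_Rm}.
\end{displaymath}

Give the arrows of $Q$ positive integer weights, in order, so that each arrow $v$ has larger weight than every path occurring in $dv$. The span $F_w\subset\op{Bar}Q$ of the words of weight at most $w$ is a finite-dimensional DG subcoalgebra. The associated graded complex of this filtration is the bar complex of the path algebra with zero differential, and its cohomology is $R\oplus V[1]$. So if $w$ bounds the weights of all arrows, then $F_w\to\op{Bar}Q$ is a quasi-isomorphism.

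The dual algebra $F_w^*$ equals $R\oplus J$, where $J$ is the annihilator of $R\subset F_w$. This is a DG ideal with $J^{w+1}=0$. Take $B$ to be $F_w^*$ or its opposite.
\end{proof}

\subsection{Taking complements}

A finite cell algebra is a localization of a category with a full exceptional collection \cite{Efi}. We need a localization of a particular shape.

\begin{lemma} \label{lemma: presentation}
Let $A$ be a finite cell $R$-ring. There exist
\begin{itemize}
 \item a proper category $\mc E$ with a full exceptional collection $(E_x)_{x\in I}$, where $I$ contains $I_0=\{1,\ldots,n\}$,
 \item a retraction $r\colon I\to I_0$ and closed morphisms $u_x\colon E_{r(x)}\to E_x$ of degree zero, with $u_i=\op{id}$ for $i\in I_0$, and
 \item a functor $q\colon\mc E\to\Perf A$ with $q(E_i)\simeq e_iA$ for $i\in I_0$,
\end{itemize}
such that $q$ identifies $\Perf A$ with the idempotent completion of the quotient of $\mc E$ by the objects $C_x:=\Cone(u_x)$.
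\end{lemma}

\begin{proof}
We use induction on the number of arrows. For $A=R$ take $\mc E=\Perf R$. Suppose that the data exist for $A$, and let $A'$ be obtained by attaching a cell along $f\colon e_iA\to e_jA[d]$. Write $f$ as a fraction in the quotient of $\mc E$. This gives a closed morphism $g\colon U\to W$ of degree zero in $\mc E$ whose image under $q$ is isomorphic to $f$.

Let $\mc I$ be the path category of the quiver $0\to1$. An object $E$ of $\mc E$ gives objects $E^0$ and $E^1$ of $\mc E\otimes\mc I$ and a morphism $t_E\colon E^0\to E^1$. There are no morphisms from the second copy of $\mc E$ to the first. The functor $\mc I\to k$ identifies $\mc E$ with the quotient of $\Perf(\mc E\otimes\mc I)$ by the cones of the $t_{E_x}$.

Attach to $\mc E\otimes\mc I$ a cell $z$ along $t_Wg^0\colon U^0\to W^1$, and let $\mc E'$ be the category of perfect modules over the result. Since $\Hom(W^1,U^0)=0$, no path contains $z$ twice. The graded space $\Hom(a,b)$ thus changes only by the addition of
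\begin{displaymath}
 \Hom(W^1,b)\otimes kz\otimes\Hom(a,U^0).
\end{displaymath}
This term has finite-dimensional cohomology, and it vanishes unless $a$ is in the first copy and $b$ is in the second. So $\mc E'$ is proper, and the $E_x^0$ followed by the $E_x^1$ form a full exceptional collection.

Cell attachments and quotients are both homotopy pushouts in the Morita theory of DG categories, so they commute. The quotient of $\mc E'$ by the cones of the $t_{E_x}$ is therefore Morita equivalent to $\mc E$ with a cell attached along $g$. The further quotient by the objects $C_x^0$ is Morita equivalent to $A'$.

Take the $E_i^0$ with $i\in I_0$ as the distinguished objects, and take the morphisms
\begin{displaymath}
 u_x^0\colon E_{r(x)}^0\to E_x^0,\qquad t_{E_x}u_x^0\colon E_{r(x)}^0\to E_x^1 .
\end{displaymath}
By the octahedral axiom, their cones generate the same subcategory as the $C_x^0$ and the cones of the $t_{E_x}$.
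\end{proof}

The next statement says that passing to a complement improves a basis.

\begin{proposition} \label{proposition: complement}
Let $\mc A$ be smooth and proper with decomposable diagonal, and let $(P_i)$ be a basis. There is a proper category $\mc E=\langle\mc A,\mc K\rangle$ with a full exceptional collection such that:
\begin{enumerate}
 \item $\mc K$ has decomposable diagonal, and has a basis with a dual family;
 \item if $(P_i)$ has a dual family, then $\mc K$ is elementary.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{proposition: Wall} and Lemma~\ref{lemma: presentation} give $q\colon\mc E\to\mc A$ with $q(E_x)\simeq P_{r(x)}$. The kernel $\mc K$ of $q$ is generated by the $C_x$ with $x\notin I_0$. Since $\mc E$ is smooth and proper, $q$ has a right adjoint $q^!$, and it takes values in $\mc K^\perp$. For $E\in\mc E$ and $a\in\mc A$ we thus have
\begin{displaymath}
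 \Hom(qE,qq^!a)\simeq\Hom(E,q^!a)\simeq\Hom(qE,a).
\end{displaymath}
The objects $qE$ generate $\mc A$, so the counit $qq^!\to\op{id}$ is an isomorphism. Hence $q^!$ is fully faithful and $\mc E=\langle q^!\mc A,\mc K\rangle$. By Lemma~\ref{lemma: diagonal}, $\mc K$ has decomposable diagonal.

The group $K_0(\mc K)$ is the kernel of $K_0(\mc E)\to K_0(\mc A)$. As the $[P_i]$ form a basis, this kernel is freely generated by the classes $[C_x]=[E_x]-[E_{r(x)}]$ with $x\notin I_0$. So these $C_x$ are a basis of $\mc K$.

Let $(D_x)_{x\in I}$ be the dual exceptional collection \cite{Bon}, so that $\Hom(E_x,D_y)$ is $k$ for $x=y$ and zero otherwise. Let $\rho\colon\mc E\to\mc K$ be the right adjoint of the inclusion. For $x,y\notin I_0$ we have $\Hom(E_{r(x)},D_y)=0$, and therefore
\begin{displaymath}
 \Hom(C_x,\rho D_y)\simeq\Hom(C_x,D_y)\simeq\Hom(E_x,D_y).
\end{displaymath}
Thus the $\rho D_y$ with $y\notin I_0$ form a dual family. This proves a).

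The objects $\rho D_y$ with $y\in I$ generate $\mc K$. For b) we must show that those with $y\in I_0$ are redundant. Let $(T_j)$ be dual to $(P_i)$. Every object $E$ of $\mc E$ is an iterated extension of the objects $\Hom(E_x,E)\otimes D_x$. Since
\begin{displaymath}
 \Hom(E_x,q^!T_j)\simeq\Hom(P_{r(x)},T_j),
\end{displaymath}
the object $q^!T_j$ is an iterated extension of the $D_x$ with $r(x)=j$, each occurring once. The only such $x$ in $I_0$ is $j$. Because $\rho q^!T_j=0$, the object $\rho D_j$ lies in the triangulated hull of the $\rho D_x$ with $x\notin I_0$.
\end{proof}

\begin{theorem} \label{theorem: categories}
For a smooth and proper category $\mc A$, the following are equivalent.
\begin{enumerate}
 \item $\mc A$ has decomposable diagonal.
 \item There are a smooth basic finite-dimensional DG algebra $B$ and a decomposition $\Perf B=\langle\mc A,\mc B\rangle$ in which $\mc B$ has a full exceptional collection.
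\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{proposition: basic} and Lemma~\ref{lemma: diagonal} show that b) implies a).

Assume a), and put $\mc A_1=\mc A\times\Perf k$. The group $K_0(\mc A_1)$ is free of finite positive rank. Choose objects $P_1,\ldots,P_n$ whose classes form a basis, and replace $P_1$ by $P_1\oplus G\oplus G[1]$ for a generator $G$. We obtain a basis of $\mc A_1$.

Part a) of Proposition~\ref{proposition: complement} gives a category $\mc E_1=\langle\mc A_1,\mc K_1\rangle$ with a full exceptional collection, in which $\mc K_1$ has a basis with a dual family. Part b), applied to that basis, gives a category $\mc E_2=\langle\mc K_1,\mc K_2\rangle$ with a full exceptional collection, in which $\mc K_2$ is elementary.

Let $\rho\colon\mc E_1\to\mc K_1$ be the projection. Glue $\mc E_1$ and $\mc K_2$ along the bimodule $(E,K)\mapsto\Hom_{\mc E_2}(\rho E,K)$. We get
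\begin{displaymath}
 \mc C=\langle\mc E_1,\mc K_2\rangle=\langle\mc A,\Perf k,\mc K_1,\mc K_2\rangle .
\end{displaymath}
By the first decomposition and Lemma~\ref{lemma: closure}, $\mc C$ is elementary. So $\mc C\simeq\Perf B$ by Proposition~\ref{proposition: basic}. The subcategory $\langle\mc K_1,\mc K_2\rangle$ has the same gluing bimodule as $\mc E_2$, and is therefore equivalent to it. Hence $\mc B=\langle\Perf k,\mc K_1,\mc K_2\rangle$ has a full exceptional collection.
\end{proof}

\begin{corollary}
Let $\mc A$ be a smooth and proper category with $K_0(\mc A^{\op{op}}\otimes\mc A)=0$. Then $\mc A$ is the orthogonal of an exceptional collection of length $n$ over a smooth basic finite-dimensional DG algebra with $n$ simple modules.
\end{corollary}

\begin{proof}
The class of the diagonal is zero, so it is decomposable and $K_0(\mc A)=0$. Apply Theorem~\ref{theorem: categories} and compare the ranks of the Grothendieck groups.
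\end{proof}

\section{Varieties with basic derived categories} \label{section: varieties}

From now on $k=\mathbb C$, and varieties are smooth, connected and projective. All functors are derived. Fully faithful pullbacks are omitted from the notation.

\subsection{Projective bundles}

For a vector bundle $V$ of rank $r$ on $Z$, let $p\colon\PP(V)=\op{Proj}\op{Sym}V\to Z$. Then $p_*\mc O(1)=V$ and $\omega_{\PP(V)}=p^*(\omega_Z\otimes\det V)(-r)$. By \cite{Orl92},
\begin{equation} \label{equation: bundle}
 \Db{\PP(V)}=\langle\Db{Z},\Db{Z}(1),\ldots,\Db{Z}(r-1)\rangle .
\end{equation}

We first trade a complex for a vector bundle, as Eisenbud and Schreyer do in \cite{ES}.

\begin{lemma} \label{lemma: bundle}
Let $G\in\Db{Z}$. For all large $M$ there are a vector bundle $V$ on $Z\times\PP^M$ and an integer $s$ with $\pi_*V\simeq G[s]$, where $\pi$ is the projection to $Z$.
\end{lemma}

\begin{proof}
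Represent a shift of $G$ by a complex of vector bundles $F^0\to\cdots\to F^\ell$, and let $M\geq\ell$. Let $K$ be the Koszul complex on $\PP^M$, with $K^{-j}=\bigwedge^j\mathbb C^{M+1}\otimes\mc O(-j)$. The total complex of $F\boxtimes K$ is a bounded acyclic complex of vector bundles. Its subcomplex $T$ of terms in degrees $\geq0$ is thus quasi-isomorphic to the vector bundle $V=\ker(T^0\to T^1)$.

The complex $T$ contains $F\boxtimes\mc O$ as a subcomplex. The terms of the quotient are sums of bundles $F^i\boxtimes K^{-j}$ with $1\leq j\leq i\leq\ell$, and $\pi_*$ kills these. So $\pi_*V\simeq F$.
\end{proof}

The next lemma is Orlov's construction \cite{Orl16}. We reprove it because we need the complement to be exceptional.

\begin{lemma} \label{lemma: tower}
Let $\mc B$ be a proper category with a full exceptional collection. There is an iterated projective bundle $Y_0$ over a point, with a full exceptional collection of line bundles, such that a subcollection generates a category equivalent to $\mc B$.
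\end{lemma}

\begin{proof}
We use induction on the length of the collection, starting from a point. Write $\mc B=\langle\mc B',b\rangle$, and suppose that $\mc B'$ is realized on $Y'$. The module $\Hom(-,b)$ on $\mc B'$ is represented by an object $G\in\mc B'\subset\Db{Y'}$. Choose $V$ on $Y'\times\PP^M$ as in Lemma~\ref{lemma: bundle}. After adding copies of $\mc O_{\PP^M}(-1)$, we may assume that its rank is at least two.

Put $Y_0=\PP(V)$. On $\mc B'$ we have $\Hom(-,\mc O(1))\simeq\Hom(-,G[s])$, so $\langle\mc B',\mc O(1)\rangle\simeq\mc B$. In each component of \eqref{equation: bundle} choose a full exceptional collection of line bundles. We can arrange that the first contains the given collection on $Y'$ and that the second contains $\mc O(1)$.
\end{proof}

\subsection{The construction}

\begin{theorem} \label{theorem: varieties}
Suppose that $\Db{S}$ has decomposable diagonal. Then there are a blow-up $S'\to S$ at finitely many points, an iterated projective bundle $Y$ over a point, and a vector bundle $V$ on $S'\times Y$, such that
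\begin{displaymath}
 \Db{\PP(V)}\simeq\Perf B
\end{displaymath}
for a basic finite-dimensional DG algebra $B$.
\end{theorem}

\begin{proof}
The decomposition of the diagonal shows that the Hochschild homology of $S$ lies in degree zero. Hence $H^i(S,\mc O_S)=0$ for $i>0$. If $\dim S\leq1$, then $S$ is a point or $\PP^1$, and $\Db{S}$ is already elementary. So assume that $d=\dim S\geq2$.

Write $\Db{S}=\langle\mc O_S,\mc A\rangle$. By Lemma~\ref{lemma: diagonal} and Theorem~\ref{theorem: categories}, there are a category $\mc B$ with a full exceptional collection and a bimodule $N$ such that the gluing $\mc C=\langle\mc A,\mc B\rangle$ along $N$ is elementary.

\emph{Step 1: the variety $Y$.} Realize $\mc B\subset\Db{Y_0}$ as in Lemma~\ref{lemma: tower}. Using the projections onto $\mc A$ and $\mc B$, extend $N$ to a bimodule over $\Db{S}$ and $\Db{Y_0}$. It is represented by a kernel $G\in\Db{S\times Y_0}$ \cite{Toe}, so that there is an equivalence of bimodules
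\begin{equation} \label{equation: kernel}
 N(a,b)\simeq\mathbf R\Gamma\bigl(S\times Y_0,(a^\vee\boxtimes b)\otimes G\bigr),\qquad a\in\mc A,\ b\in\mc B .
\end{equation}
Apply Lemma~\ref{lemma: bundle} with $M\geq3$, and put $Y=Y_0\times\PP^M$. We get a vector bundle $V_0$ on $S\times Y$ with $\pi_*V_0\simeq G[s]$. Let $L$ be the pullback of $\mc O_{\PP^M}(1)$. Fix a full exceptional collection of line bundles $y_1,\ldots,y_m$ on $Y$.

\emph{Step 2: the blow-up.} Let $\beta\colon S'\to S$ be the blow-up of $m$ distinct points, with exceptional divisors $F_1,\ldots,F_m$. By \cite{Orl92}, $\Db{S'}$ has a decomposition into the exceptional objects $\mc O_{F_i}(jF_i)$, for $j=d-1,\ldots,1$ in this order, followed by $\mc O_{S'}$ and $\mc A$. Up to shift, the right mutation of $\mc O_{F_i}(F_i)$ through $\mc O_{S'}$ is $H_i:=\mc O_{S'}(F_i)$. Thus
\begin{displaymath}
 \Db{S'}=\langle\mc D,H_m,\ldots,H_1,\mc A\rangle ,
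\end{displaymath}
where $\mc D$ has a full exceptional collection. Since $d\geq2$, we have $\beta_*H_i\simeq\mc O_S$.

Put $Z=S'\times Y$ and $\mc A_i=\mc A\boxtimes y_i$. Then $\Db{Z}=\langle\mc F,\mc A_1,\ldots,\mc A_m\rangle$, with
\begin{displaymath}
 \mc F=\langle\mc D\boxtimes\Db{Y},H_m\boxtimes\Db{Y},\ldots,H_1\boxtimes\Db{Y}\rangle .
\end{displaymath}
Define
\begin{displaymath}
 \mc B_i=H_i\boxtimes(\mc B\otimes y_i\otimes L^{-2}).
\end{displaymath}
This category is generated by part of a full exceptional collection of $H_i\boxtimes\Db{Y}$. Mutating the other members of that collection to the left gives
\begin{equation} \label{equation: helpers}
 \mc F=\langle\mc G_m,\mc B_m,\mc G_{m-1},\mc B_{m-1},\ldots,\mc G_1,\mc B_1\rangle ,
\end{equation}
where every $\mc G_i$ has a full exceptional collection.

\emph{Step 3: the vector bundle.} Pull $V_0\otimes L^2$ back to $Z$, and add to it copies of $L$, copies of $L^{-1}$, and line bundles pulled back from $S'\times Y_0$. Since $\op{Pic}Z=\op{Pic}(S'\times Y_0)\oplus\mathbb ZL$, we can choose these summands so that the resulting bundle $V$ has rank $r\geq2$ and $\det V\simeq\omega_Z^{-1}$. The bundles $L^{-1}$, $L^{-2}$ and $L^{-3}$ have no cohomology on $\PP^M$. Therefore
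\begin{equation} \label{equation: pushforward}
 \pi_*(V\otimes L^{-2})\simeq(\beta\times\op{id})^*G[s] .
\end{equation}

Let $X=\PP(V)$, so that $\omega_X\simeq\mc O(-r)$. In each component of \eqref{equation: bundle}, insert $\Db{Z}=\langle\mc F,\mc A_1,\ldots,\mc A_m\rangle$. Mutating the leftmost copy of $\mc F$ to the far right replaces it by $\mc F\otimes\omega_X^{-1}=\mc F(r)$ \cite{BK}. After regrouping,
\begin{displaymath}
 \Db{X}=\langle\mc H,\mc H(1),\ldots,\mc H(r-1)\rangle ,\qquad \mc H=\langle\mc A_1,\ldots,\mc A_m,\mc F(1)\rangle .
\end{displaymath}
By Lemma~\ref{lemma: closure} and Proposition~\ref{proposition: basic}, it remains to prove that $\mc H$ is elementary.

\emph{Step 4: pairing the components.} For $a\in\mc A$ and $b\in\mc B$, put $a_i=a\boxtimes y_i$ and $b_i=H_i\boxtimes(b\otimes y_i\otimes L^{-2})$. The projection formula gives equivalences of bimodules
\begin{align*}
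 \Hom_X(a_i,b_i(1))
 &\simeq\mathbf R\Gamma\bigl(Z,((a^\vee\otimes H_i)\boxtimes b)\otimes V\otimes L^{-2}\bigr)\\
 &\simeq\mathbf R\Gamma\bigl(S\times Y_0,((a^\vee\otimes\beta_*H_i)\boxtimes b)\otimes G[s]\bigr)\\
 &\simeq N(a,b)[s].
\end{align*}
The second line uses \eqref{equation: pushforward}, and the third uses \eqref{equation: kernel}. So each subcategory $\langle\mc A_i,\mc B_i(1)\rangle$ is equivalent to $\mc C$, and is elementary.

These pairs are nested. Put $\mc H_{m+1}=0$ and
\begin{displaymath}
 \mc H_i=\langle\mc A_i,\mc H_{i+1},\mc G_i(1),\mc B_i(1)\rangle ,\qquad i=m,\ldots,1 .
\end{displaymath}
By \eqref{equation: helpers}, $\mc H_1=\mc H$. If $\mc H_{i+1}$ is elementary, then so is $\langle\mc H_{i+1},\mc G_i(1)\rangle$ by part a) of Lemma~\ref{lemma: closure}, and so is $\mc H_i$ by part b). Descending induction finishes the proof.
\end{proof}

The variety $\PP(V)$ is birational to the product of $S$ and a projective space. This gives the first assertion of Theorem~\ref{theorem: intro 1}.

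\subsection{An example}

Let $S$ be a Barlow surface. It is a simply connected surface of general type with $p_g=0$ and $\op{CH}_0(S)=\mathbb Z$ \cite{Bar1,Bar2}. The integral Chow motive of such a surface is a direct sum of Tate motives; see \cite[Section 2]{GO} and \cite[Section 4]{Tot}.

\begin{corollary} \label{corollary: Barlow}
For each $n\geq1$ there are a smooth projective variety $X$ with a surjective morphism to $S^n$ and a basic finite-dimensional DG algebra $B$ such that $\Db{X}\simeq\Perf B$. The variety $X$ is not rationally connected.
\end{corollary}

\begin{proof}
The motive of $S^n$ is a sum of Tate motives, so the external product
\begin{displaymath}
 \op{CH}^*(S^n)\otimes\op{CH}^*(S^n)\to\op{CH}^*(S^n\times S^n)
\end{displaymath}
is surjective. Chow groups surject onto the graded pieces of the filtration of $K_0$ by codimension of support, compatibly with external products. Hence $K_0(S^n)\otimes K_0(S^n)\to K_0(S^n\times S^n)$ is surjective, and Theorem~\ref{theorem: varieties} applies to $S^n$. The image of a rationally connected variety is rationally connected, whereas $S^n$ is of general type.
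\end{proof}

\begin{remark} \label{remark: limits}
Steps 1 to 4 used only two properties of the class of elementary categories: it contains $\Perf k$, and it is closed under gluing. Categories with a full exceptional collection share both. So the conjecture of \cite{SI} would fail if, for the orthogonal of $\mc O_S$ on a Barlow surface, the category $\Perf B$ of Theorem~\ref{theorem: categories} could be chosen to have a full exceptional collection. We do not know whether it can. Corollary~\ref{corollary: Barlow} shows that a proof of the conjecture must use more than the existence of a basic finite-dimensional DG model.
\end{remark}

\end{document}
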